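# A short proof of the next-order Γ-limit of the two-dimensional Ohta–Kawasaki energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldman, Muratov and Serfaty proved that the sharp-interface Ohta–Kawasaki energy, near the onset of droplets, Γ-converges at next order to the averaged Coulomb renormalized energy. We give a short, self-contained proof of their full theorem, with the original definition of the renormalized energy. It uses no ball construction, mass displacement, quantitative isoperimetric inequality or screening. The lower bound comes from one splitting of the kernel at a fixed scale. The recovery sequence is made by blending independent samples of the target process.

## 1. Introduction

### 1.1 The theorem

Fix $\kappa,\ell>0$, $p\in(1,2)$ and $\bar\delta>\bar\delta_c:=\frac12 3^{2/3}\kappa^2$. Put
$$\lambda=|\ln\varepsilon|,\qquad L=\ell\sqrt\lambda,\qquad m=3^{-2/3}(\bar\delta-\bar\delta_c),\qquad \bar u^\varepsilon=-1+\varepsilon^{2/3}\lambda^{1/3}\bar\delta .$$
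Let $G$ be the Green function of $-\Delta+\kappa^2$ on $\mathbb T_\ell=\mathbb R^2/\ell\mathbb Z^2$. For $u\in BV(\mathbb T_\ell;\{\pm1\})$ define
$$E^\varepsilon[u]=\frac\varepsilon2\int|\nabla u|+\frac12\iint (u(x)-\bar u^\varepsilon)\,G(x-y)\,(u(y)-\bar u^\varepsilon)\,dx\,dy,$$
$$F^\varepsilon[u]=\varepsilon^{-4/3}\lambda^{1/3}\ell^{-2}E^\varepsilon[u]-\lambda\frac{\bar\delta_c(2\bar\delta-\bar\delta_c)}{2\kappa^2}+\frac{\bar\delta-\bar\delta_c}{4\cdot3^{1/3}}\ln(9\lambda).$$
The blown-up potential of $u$ is the $L$-periodic function
$$\varphi^\varepsilon(x)=2\cdot3^{-2/3}\lambda\,(G*\mu^\varepsilon)(x/\sqrt\lambda),\qquad \mu^\varepsilon=\tfrac12\varepsilon^{-2/3}\lambda^{-1/3}(1+u).$$

Let $\mathcal X$ be $W^{1,p}_{\rm loc}(\mathbb R^2)$ modulo constants, with strong $L^p_{\rm loc}$ convergence of gradients. We identify locally finite sets with their counting measures. We write $K_R=[-R,R]^2$, and $B_R(x)$ for discs, with $B_R=B_R(0)$. The class $\mathcal A_m$ consists of those $\varphi\in\mathcal X$ such that, for some locally finite set $\Lambda$,
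$$-\Delta\varphi=2\pi\Lambda-m,\qquad \lim_{R\to\infty}\frac{\Lambda(B_R)}{|B_R|}=\frac m{2\pi}.$$
The renormalized energy of Sandier and Serfaty [15] is
$$W(\varphi)=\limsup_{R\to\infty}\frac{W(\varphi,\chi_R)}{|K_R|},\qquad W(\varphi,\chi)=\lim_{\eta\to0}\Big(\frac12\int_{\mathbb R^2\setminus\bigcup_{a\in\Lambda} B_\eta(a)}\chi|\nabla\varphi|^2+\pi\ln\eta\sum_{a\in\Lambda}\chi(a)\Big).$$
Here $(\chi_R)$ is any uniformly Lipschitz family with $1_{K_{R-1}}\le\chi_R\le1_{K_R}$.

Let $\mathcal P$ be the set of translation-invariant probability measures on $\mathcal X$ concentrated on $\mathcal A_m$, and set
$$F^0[P]=3^{4/3}\int W\,dP+\frac{3^{2/3}(\bar\delta-\bar\delta_c)}8 .$$
Given $u^\varepsilon$, let $P^\varepsilon$ be the law of $\varphi^\varepsilon(x+\cdot)$ for $x$ uniform on $\mathbb T:=\mathbb T_L$. Let $Q^\varepsilon$ and $Q$ be the images of $P^\varepsilon$ and $P$ under $-\Delta$.

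**Theorem** (Goldman–Muratov–Serfaty [4, Theorem 1]).

(i) *If $\limsup_{\varepsilon\to0} F^\varepsilon[u^\varepsilon]<\infty$, then along a subsequence $P^\varepsilon$ converges weakly to some $P\in\mathcal P$, and $\liminf F^\varepsilon[u^\varepsilon]\ge F^0[P]$.*

(ii) *For every $P\in\mathcal P$ there are $u^\varepsilon$ such that $Q^\varepsilon\to Q$ weakly as measures on $W^{-1,p}_{\rm loc}(\mathbb R^2)$ and $\limsup F^\varepsilon[u^\varepsilon]\le F^0[P]$.*

### 1.2 Earlier work and what is new

The only proof I know is that of [4]. Its lower bound adapts the ball construction of Jerrard and Sandier [5, 13] to non-quantized charges. It then uses mass displacement [14], two quantitative isoperimetric inequalities and the two-scale scheme of [15]. Its upper bound imports the periodic approximation theorem [15, Corollary 4.5], which rests on the screening construction.

For point charges, Rougerie–Serfaty [12] and Petrache–Serfaty [11] later replaced the ball construction by Onsager's smearing [9]; see also [16]. They work with a different functional, in which the limits in $R$ and $\eta$ are exchanged, and they still use screening. Frank–Lewin–Seiringer [3] treat the ground state energy of a three-dimensional analogue. The recent preprint [10] concerns the minimum of $W$, a separate question.

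What is new here is the proof. It rests on three points.

1. For stationary fields, the original $W$ equals a constant plus the density of an explicit nonnegative measure, even when that density is infinite (Lemma 1).
2. The energy $F^\varepsilon$ has the same form, plus one term for each droplet (Lemma 2). That term is controlled by an elementary inequality (Lemma 3). Part (i) then reduces to lower semicontinuity.
3. Independent samples of $P$ can be glued by random thinning at negligible cost (Lemma 4). This replaces screening. No point is moved, and neither neutrality nor a boundary condition is imposed.

Section 6 adds a by-product: for finite-energy $P$ whose mean field vanishes almost surely, part (ii) holds with $P^\varepsilon\to P$.

Several ideas are borrowed. Smearing comes from [9, 12]. Controlling the self-energy of a droplet through its perimeter comes from [8, 4]. Computing the expected energy of a piece of a stationary process, and pasting independent pieces, go back to [2, 7].

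### 1.3 Tools

No result about $W$ or $E^\varepsilon$ is quoted. Besides textbook analysis, we use three standard facts.

**(A) Components** [1]. A bounded planar set $\Omega$ of finite perimeter is, up to a null set, a countable disjoint union of sets $\Omega_i$ with $\sum_i\operatorname{Per}\Omega_i=\operatorname{Per}\Omega$ and $2\operatorname{diam}\Omega_i\le\operatorname{Per}\Omega_i$.

**(B) Ergodic theorems** [6]. Let $\mu$ be a stationary, nonnegative, locally finite random measure. Then $\mu(K_R)/|K_R|$ and $\mu(B_R)/|B_R|$ converge almost surely to a common limit in $[0,\infty]$. Its expectation is the intensity of $\mu$, that is, the mean mass per unit area. The averages over $B_R$ of a stationary square-integrable field converge in $L^2$ to its conditional expectation given the invariant σ-field.

**(C) Point processes** [6]. Let $\mathcal N$ be the Polish space of locally finite counting measures, with multiplicities allowed and the vague topology. Laws on $\mathcal N$ converge weakly to a given law if the means of all Laplace functionals $\Lambda\mapsto\exp(-\int\zeta\,d\Lambda)$, $0\le\zeta\in C_c$, converge accordingly. Countably many of these functionals, $\Phi_1,\Phi_2,\dots$, determine a law.

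Sums over $a\ne b$ run over ordered pairs, and $h_a$ denotes the translate $h(\cdot-a)$ of a kernel $h$.

## 2. A formula for $W$

Fix once and for all a radial probability density $\sigma\in C_c^\infty(B_{1/2})$, and put
$$f=-\ln|\cdot|+\sigma*\ln|\cdot|,\qquad g=f+\sigma*f=-\ln|\cdot|+\sigma*\sigma*\ln|\cdot| .$$
By Newton's theorem, $f$ and $g$ are nonnegative, radially nonincreasing, and supported in $B_{1/2}$ and $B_1$ respectively. Also $-\Delta f=2\pi(\delta_0-\sigma)$ and $|\nabla f(x)|\le1/|x|$. Define the constants
$$\gamma=(\sigma*\sigma*\ln|\cdot|)(0),\qquad c_0=\pi\gamma-m\int f,\qquad w_0=\frac{mc_0}{2\pi}=\frac{m\gamma}2-\frac{m^2}{4\pi}\int g .$$

For $\varphi\in\mathcal X$ write $V=\sigma*\nabla\varphi$. If $\varphi\in\mathcal A_m$, then
$$\nabla\varphi=V+\sum_{a\in\Lambda}\nabla f_a,\qquad -\operatorname{div}V=2\pi\,\sigma*\Lambda-m. \tag{1}$$
We associate with $\varphi$ the nonnegative measure
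$$e=\tfrac12|V|^2\,dx+\pi\sum_{a\ne b}g(a-b)\,\delta_a .$$
Since $g\ge1$ near $0$, a set of small diameter containing $N$ points has $e$-measure at least $\pi N(N-1)$. Hence
$$\Lambda(B_r(x))^2\le C_r\big(1+e(B_r(x))\big). \tag{2}$$

**Lemma 1.** *Let $\varphi\in\mathcal A_m$. If $\Lambda(K_R)/|K_R|\to m/2\pi$ and $e(K_R)/|K_R|\to\bar e\in[0,\infty]$, then $W(\varphi)=\bar e+w_0$.*

*Proof.* Write $\chi=\chi_R$. Expanding the square with (1) gives
$$W(\varphi,\chi)=\frac12\int\chi|V|^2+\sum_{a\in\Lambda\cap K_{R+1}}T_a,\qquad T_a=s_a+v_a+\frac12\sum_{b\ne a}p_{ab},$$
where
$$s_a=\lim_{\eta\to0}\Big(\frac12\int_{|x-a|>\eta}\chi|\nabla f_a|^2+\pi\chi(a)\ln\eta\Big),\quad v_a=\int\chi V\cdot\nabla f_a,\quad p_{ab}=\int\chi\nabla f_a\cdot\nabla f_b .$$

*Interior points.* If $a\in K_{R-2}$, then $\chi=1$ on the support of $f_a$. Integration by parts gives
$$s_a=\pi(\sigma*\ln|\cdot|-\sigma*f)(0),\quad v_a=2\pi\sum_{b\in\Lambda}(\sigma*f)(a-b)-m\int f,\quad p_{ab}=2\pi(f-\sigma*f)(a-b).$$
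Therefore
$$T_a=c_0+\pi\sum_{b\ne a}g(a-b). \tag{3}$$

*Arbitrary points.* Put $U_a=\Lambda(B_1(a))+\|\sqrt\chi\,V\|_{L^2(B_1(a))}$. We claim that
$$-CU_a\le T_a\le CU_a+C\sum_{b\ne a}g(a-b). \tag{4}$$

First, $|s_a|\le C$ because $\chi$ is Lipschitz.

Next, $p_{ab}=0$ for $|a-b|\ge1$, and the bound $|\nabla f|\le1/|x|$ gives $p_{ab}\le C(1+g(a-b))$. The product $\nabla f_a\cdot\nabla f_b$ can be negative only in the disc with diameter $[a,b]$. By scaling, the integral of $|x-a|^{-1}|x-b|^{-1}$ over this disc is a universal constant. So $p_{ab}\ge-C$.

To bound $v_a$, let $A$ be a Lipschitz constant for $\chi$, and compare $\chi$ with the cone $\tilde\chi=(\chi(a)-2A|x-a|)_+$. We have
$$0\le\chi-\tilde\chi\le\min(\chi,\,3A|x-a|),\qquad \chi\ge A|x-a|\ \text{ where }\tilde\chi>0 .$$
Consequently
$$|\chi\nabla f_a-\nabla(\tilde\chi f_a)|=|(\chi-\tilde\chi)\nabla f_a-f_a\nabla\tilde\chi|\le C\sqrt\chi\;\frac{1+f_a}{|x-a|^{1/2}}\,1_{B_1(a)} .$$
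The factor multiplying $\sqrt\chi$ is square integrable. Moreover, (1) gives $|\int V\cdot\nabla(\tilde\chi f_a)|\le C\Lambda(B_1(a))$. Thus $|v_a|\le CU_a$, and (4) follows.

*Summation.* Use (3) in $K_{R-2}$ and (4) in $K_{R+1}\setminus K_{R-2}$. By (2), the sum of $U_a$ over the points of a disc $B_1(z)$ is at most $C(1+e(B_2(z)))$. Summing over $z\in\mathbb Z^2$ near $\partial K_R$, we obtain
$$\big|W(\varphi,\chi_R)-e(K_{R-2})-c_0\Lambda(K_{R-2})\big|\le C\big(R+e(K_{R+5}\setminus K_{R-5})\big). \tag{5}$$
This proves the lemma when $\bar e<\infty$.

Suppose now that $\bar e=\infty$ but $W(\varphi)<+\infty$. Put $N=\Lambda(K_{R+2})=O(R^2)$. Then $\sum_{a\in\Lambda\cap K_{R+1}}U_a\le N^2+N\|\sqrt\chi\,V\|_2$. By (3), the lower bound in (4) and Young's inequality,
$$W(\varphi,\chi_R)\ge\tfrac12e(K_{R-2})-CR^4 .$$
So $e(K_R)$ grows at most polynomially. Hence $e(K_{R+5})/e(K_{R-5})\to1$ along some sequence $R\to\infty$. Along that sequence, (5) gives $W(\varphi,\chi_R)/R^2\to\infty$, a contradiction. ∎

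For $P\in\mathcal P$ and a kernel $h\ge0$, define
$$\Pi(h)=\mathbb E\sum_{a\ne b}\sigma(a)\,h(a-b),\qquad \mathcal E(P)=\tfrac12\mathbb E|V(0)|^2+\pi\,\Pi(g).$$
Thus $\mathcal E(P)$ is the intensity of $e$. By (B), $\Lambda$ has intensity $m/2\pi$ and Lemma 1 applies almost surely. Therefore
$$3^{-4/3}F^0[P]=w_0+\frac m8+\mathcal E(P). \tag{6}$$

## 3. The same formula for $F^\varepsilon$

Put $k=\kappa/\sqrt\lambda$. The Green function of $-\Delta+k^2$ on $\mathbb T$ is $G_\varepsilon=G(\cdot/\sqrt\lambda)$. For a charge $q$ on $\mathbb T$ with potential $\psi=G_\varepsilon*q$, let
$$D(q)=\langle q,\psi\rangle=\int_{\mathbb T}|\nabla\psi|^2+k^2\psi^2 .$$
Fourier series show that, for any probability measure $\mu$ and vector field $Z$,
$$\frac1{\kappa^2\ell^2}\Big(\int q\Big)^2\le D(\mu*q)\le D(q),\qquad D(\operatorname{div}Z)\le\int|Z|^2. \tag{7}$$

### Rescaling

Let $\rho=3^{1/3}\varepsilon^{1/3}\lambda^{1/6}$, so that $-\ln\rho=\frac\lambda3-\frac16\ln(9\lambda)$. For $\Omega=\sqrt\lambda\,\{u=1\}\subset\mathbb T$ define
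$$n=\frac{1_\Omega}{\pi\rho^2},\qquad \alpha=\frac{|\Omega|}{\pi\rho^2},\qquad \beta=\frac{\operatorname{Per}\Omega}{2\pi\rho},\qquad q=2\pi n-m .$$
A disc of radius $\rho$ has $\alpha=\beta=1$. Up to a constant, $\varphi^\varepsilon=\psi=G_\varepsilon*q$.

In the blown-up variable, $u-\bar u^\varepsilon=\rho^2(q-\kappa^2/2)$. Hence
$$E^\varepsilon[u]=\frac{\rho^4}{\lambda^2}\Big(\frac{2\pi\lambda}3\beta+\frac12D\big(q-\tfrac{\kappa^2}2\big)\Big),\qquad \frac12D\big(q-\tfrac{\kappa^2}2\big)=\frac12D(q)-\pi\lambda\alpha+\lambda L^2\Big(\frac m2+\frac{\kappa^2}8\Big).$$
The last term cancels the second term in the definition of $F^\varepsilon$. This leaves the identity
$$3^{-4/3}L^2F^\varepsilon[u]=\frac{\pi\lambda}3(2\beta-3\alpha)+\frac12D(q)+\frac{mL^2}{12}\ln(9\lambda). \tag{8}$$

### Splitting the kernel

We need the analogue of $g$ for $-\Delta+k^2$. With $\mathrm I_0,\mathrm K_0$ the modified Bessel functions, set
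$$\mathcal Y(x)=\mathrm K_0(k|x|),\qquad c_\varepsilon^{-1}=\int \mathrm I_0(k|y|)\,(\sigma*\sigma)(y)\,dy=1+O(k^2),\qquad g_\varepsilon=\mathcal Y-c_\varepsilon\,\sigma*\sigma*\mathcal Y .$$
The mean of $\mathcal Y(x-\cdot)$ over $\partial B_r$ is $\mathrm I_0(k\min(r,|x|))\,\mathrm K_0(k\max(r,|x|))$. This is at most $\mathrm I_0(kr)\mathcal Y(x)$, with equality for $r\le|x|$. Also $\mathcal Y=-\ln|x|+C_k+o(1)$ uniformly on $B_2$, with $C_k=O(|\ln k|)$. Therefore
$$g_\varepsilon\ge0,\qquad \operatorname{supp}g_\varepsilon\subset B_1,\qquad \|g_\varepsilon-g\|_\infty\to0 .$$
Since $(-\Delta+k^2)g_\varepsilon=2\pi(\delta_0-c_\varepsilon\,\sigma*\sigma)$, we have
$$\psi=c_\varepsilon\,\sigma*\sigma*\psi+\frac1{2\pi}g_\varepsilon*q,\qquad D(q)=c_\varepsilon D(\sigma*q)+\frac1{2\pi}\langle q,g_\varepsilon*q\rangle. \tag{9}$$

Let $\Omega=\bigcup_i\Omega_i$ be a partition into sets, called droplets, whose perimeters add up to $\operatorname{Per}\Omega$. Define $n_i,\alpha_i,\beta_i$ from $\Omega_i$ as above, and put
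$$\xi_i=\frac\lambda3(2\beta_i-3\alpha_i)+\langle n_i,g_\varepsilon*n_i\rangle+\Big(\frac16\ln(9\lambda)-\gamma-\frac14\Big)\alpha_i .$$

**Lemma 2.** *With errors $o(1)$ that are uniform in $u$,*
$$3^{-4/3}F^\varepsilon[u]=w_0+\frac m8+o(1)+\frac1{L^2}\Big[\big(\tfrac12+o(1)\big)D(\sigma*q)+\pi\sum_{i\ne j}\langle n_i,g_\varepsilon*n_j\rangle+\pi\sum_i\xi_i\Big].$$

*Proof.* Insert (9) in (8), and expand
$$\frac1{4\pi}\langle q,g_\varepsilon*q\rangle=\pi\sum_{i,j}\langle n_i,g_\varepsilon*n_j\rangle+\Big(\frac{m^2L^2}{4\pi}-m\alpha\Big)\int g_\varepsilon .$$
After removing $\frac{c_\varepsilon}2D(\sigma*q)$ and the two sums in the statement, what remains of the right side of (8) is
$$\Big(\frac{m^2L^2}{4\pi}-m\alpha\Big)\int g_\varepsilon-\pi\alpha\Big(\frac16\ln(9\lambda)-\gamma-\frac14\Big)+\frac{mL^2}{12}\ln(9\lambda).$$
Since $2\pi\alpha=mL^2+\int q$, this equals $L^2(w_0+\frac m8+o(1))+O(\ln\lambda)\int q$. By (7), the last term is at most $CL^{-1}\ln\lambda\,(D(\sigma*q)+L^2)$ in absolute value, and $L^{-1}\ln\lambda\to0$. ∎

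### One droplet

For a planar droplet, put $r_i=\sqrt{\alpha_i}$. The isoperimetric inequality says $\beta_i\ge r_i$, so
$$d_i:=2\beta_i-3\alpha_i+\alpha_i^2=2(\beta_i-r_i)+r_i(r_i+2)(r_i-1)^2\ge0. \tag{10}$$
Call the droplet *good* if $d_i\le\lambda^{-1/2}\alpha_i$, and *bad* otherwise. By (10), $\alpha_i\to1$ and $\beta_i\to1$ uniformly over good droplets as $\varepsilon\to0$.

**Lemma 3.** *Uniformly over planar droplets with $2\operatorname{diam}\Omega_i\le\operatorname{Per}\Omega_i$ and $\beta_i\le C\lambda$,*
$$\xi_i\ge\frac\lambda6d_i-o(1)\,\alpha_i .$$
*For a disc of radius $\rho$, $\xi_i=o(1)$.*

*Proof.* Drop the index. Let $\omega=\Omega_i/\rho$ and $I=-\pi^{-2}\iint_{\omega\times\omega}\ln|x-y|\,dx\,dy$. The droplet has diameter at most $C\rho\lambda\to0$, and at that scale $g_\varepsilon=-\ln|\cdot|+\gamma+o(1)$. Hence
$$\xi=\frac\lambda3d+\Big(\frac16\ln(9\lambda)-\gamma\Big)(\alpha-\alpha^2)+\Big(I-\frac\alpha4\Big)+o(1)\,\alpha^2. \tag{11}$$
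The unit disc has $I=\frac14$, which proves the last assertion.

For a bad droplet, $\alpha\le\sqrt\lambda\,d$ and $\alpha^2\le d+3\alpha\le4\sqrt\lambda\,d$. Also $I\ge-\alpha^2\ln\operatorname{diam}\omega\ge-C\alpha^2\ln\lambda$. So (11) gives $\xi\ge(\frac\lambda3-C\sqrt\lambda\ln\lambda)\,d\ge\frac\lambda6d$.

Along any sequence of good droplets with $\varepsilon\to0$, the sets $\omega$ have bounded diameter, area tending to $\pi$, and perimeter tending to $2\pi$. By $BV$ compactness and the equality case of the isoperimetric inequality, suitable translates converge in $L^1$ to the unit disc. Thus $I\to\frac14$, uniformly over good droplets. Finally, (10) gives $|\alpha-\alpha^2|\le C\sqrt d$. So the second term of (11) is at least $-\frac\lambda6d-C\lambda^{-1}\ln^2\lambda$. ∎

## 4. Proof of the lower bound

Assume $F^\varepsilon[u^\varepsilon]\le C$, and pass to a subsequence realizing the liminf.

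**Step 1: bounds.** By (7), (8) and $L^2=\ell^2\lambda$,
$$\lambda\beta+(2\pi\alpha-mL^2)^2\le C\lambda(1+\alpha).$$
Hence $\alpha,\beta\le C\lambda$, so the area and perimeter of $\Omega$ tend to zero. By slicing, most horizontal and vertical circles of $\mathbb T$ miss $\Omega$. Cutting along one generic such circle in each direction makes $\Omega$ a planar set with the same perimeter. Decompose it into droplets by (A).

Lemmas 2 and 3 now give
$$D(\sigma*q)+\lambda\sum_id_i\le CL^2. \tag{12}$$
In particular $\sum_{\rm bad}\alpha_i\le C\sqrt\lambda=o(L^2)$. By (9) and Cauchy–Schwarz,
$$k^2\|\psi\|_{L^1(\mathbb T)}\le kL\,D(\sigma*q)^{1/2}+Ck^2\|q\|_{L^1(\mathbb T)}=o(L^2). \tag{13}$$

**Step 2: compactness.** Choose a point $z_i$ in each good droplet, and let $\Lambda^\varepsilon=\sum_{\rm good}\delta_{z_i}$, extended periodically. Let $\tilde P^\varepsilon$ be the law on $\mathcal X\times\mathcal N$ of the pair $(\psi,\Lambda^\varepsilon)$ translated by a uniform point of $\mathbb T$. It is stationary, and its first marginal is $P^\varepsilon$.

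By Step 1 and $\Delta\psi=k^2\psi-q$, the measure $|V|\,dx+|\Delta\varphi|+\Lambda$ has bounded intensity under $\tilde P^\varepsilon$. By Markov's inequality, with probability at least $1-\delta$ its mass in $K_j$ is at most $Cj^4/\delta$ for every $j\in\mathbb N$.

These bounds define a relatively compact subset of $\mathcal X\times\mathcal N$. Indeed,
$$\nabla\varphi=\sigma*V-\frac1{2\pi}\nabla g*\Delta\varphi ,$$
and $\sigma,\nabla g$ are compactly supported $L^p$ functions. By the Kolmogorov–Riesz criterion, convolution with such a function maps locally bounded sets of measures to relatively compact sets of $L^p_{\rm loc}$. By Prokhorov's theorem, a subsequence of $\tilde P^\varepsilon$ converges to a stationary law $\tilde P$. Let $P$ be its first marginal.

**Step 3: the equation.** Let $\zeta\in C_c^\infty$. We have
$$\Delta\psi+2\pi\Lambda^\varepsilon-m=k^2\psi+2\pi\sum_{\rm good}(\delta_{z_i}-n_i)-2\pi\sum_{\rm bad}n_i .$$
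There are $O(L^2)$ good droplets, and $\|\zeta*(\delta_{z_i}-n_i)\|_1=o(1)$ uniformly over them. With Step 1, this shows that the convolution of the right side with $\zeta$ is $o(L^2)$ in $L^1(\mathbb T)$.

So the nonnegative continuous functional $|\zeta*(\Delta\varphi+2\pi\Lambda-m)(0)|$ has $\tilde P^\varepsilon$-mean tending to zero. Using countably many $\zeta$, we find that $-\Delta\varphi=2\pi\Lambda-m$ holds $\tilde P$-almost surely.

**Step 4: the energy.** For $J\in\mathbb N$ let $g^J=\min((g-1/J)_+,J)$, a continuous kernel with compact support. Good droplets shrink to points and have $\alpha_i\to1$. Also $g_\varepsilon\ge\max(0,g-o(1))$. So for small $\varepsilon$, any two good droplets satisfy
$$\langle n_i,g_\varepsilon*n_j\rangle\ge g^J(z_i-z_j).$$
All other pair terms in Lemma 2 are nonnegative. Lemmas 2 and 3 therefore give
$$3^{-4/3}F^\varepsilon[u^\varepsilon]\ge w_0+\frac m8+\int\Big(\frac12|V(0)|^2+\pi\sum_{a\ne b}\sigma(a)\,g^J(a-b)\Big)d\tilde P^\varepsilon-o(1).$$
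On $\mathcal N$, points are listed with multiplicity, so the pair sum means $\iint\sigma(x)g^J(x-y)\,d\Lambda\,d\Lambda-J\int\sigma\,d\Lambda$. The integrand is then nonnegative and continuous. Let $\varepsilon\to0$, and then let $J\to\infty$ by monotone convergence:
$$\liminf3^{-4/3}F^\varepsilon[u^\varepsilon]\ge w_0+\frac m8+\int\Big(\frac12|V(0)|^2+\pi\sum_{a\ne b}\sigma(a)\,g(a-b)\Big)d\tilde P. \tag{14}$$

This integral is finite and $g(0)=\infty$. By stationarity, $\Lambda$ almost surely has no multiple point. The divergence theorem gives
$$\mathbb E\Big|\int_{B_R}(2\pi\,\sigma*\Lambda-m)\Big|\le2\pi R\,\mathbb E|V(0)|=o(R^2),$$
so the almost sure density of $\Lambda$ provided by (B) equals $m/2\pi$. Thus $P\in\mathcal P$. By (6), the right side of (14) is $3^{-4/3}F^0[P]$. This proves (i). ∎

## 5. Proof of the upper bound

### 5.1 Blending independent samples

Let $P\in\mathcal P$, and assume first that $\mathcal E(P)<\infty$. Let $\bar V$ be the *mean field*, the conditional expectation of $V(0)$ given the invariant σ-field. The stationary field $X=\nabla\varphi-\bar V$ satisfies
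$$-\operatorname{div}X=2\pi\Lambda-m,\qquad \mathbb E|\sigma*X(0)|^2\le\mathbb E|V(0)|^2 .$$
By (1) and (2), $\Lambda(B_r)$ and $\|X\|_{L^1(B_r)}$ have finite second moments. Put $\sigma^t=\sigma*1_{B_t}/|B_t|$. By (B),
$$\tau_t^2:=\mathbb E|\sigma^t*X(0)|^2\to0\qquad\text{as }t\to\infty .$$

Fix $t>0$ and an integer $M\ge2$. Tile $[0,L)^2$ by $M^2$ squares $S_j$ of side $R=L/M$, and set $\theta_j=\sigma^t*1_{S_j}$. For large $L$, the 1-neighbourhood of each support projects injectively to $\mathbb T$. On $\mathbb T$ we have $\sum_j\theta_j=1$.

> **Construction.** Take independent copies $\Lambda_1,\dots,\Lambda_{M^2}$ of $\Lambda$. Keep each point $a\in\Lambda_j$ independently with probability $\theta_j(a)$. Let $\Lambda^\varepsilon$ be the projection to $\mathbb T$ of the points kept.

In the next lemma, $O(\cdot)$ refers to $L\to\infty$ with $M$ and $t$ fixed.

**Lemma 4.** (a) *For every kernel $h\ge0$ vanishing outside $B_2$,*
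$$\mathbb E\sum_{a\ne b\in\Lambda^\varepsilon}h(a-b)\le L^2\,\Pi(h)+O(L)\int h .$$
(b) *There is a constant $C_M$, independent of $t$, such that*
$$\limsup_{\varepsilon\to0}\frac1{L^2}\,\mathbb E\,D\big(\sigma*(2\pi\Lambda^\varepsilon-m)\big)\le\Big(\big(\mathbb E|V(0)|^2\big)^{1/2}+C_M\tau_t\Big)^2 .$$

*Proof.* (a) By stationarity, pairs from the same sample contribute at most $\sum_j\Pi(h)\int\theta_j=L^2\Pi(h)$. By independence, pairs from different samples contribute
$$\Big(\frac m{2\pi}\Big)^2\iint\sum_{j\ne j'}\theta_j(x)\theta_{j'}(y)\,h(x-y)\,dx\,dy .$$
The sum is at most $1$, and the integrand vanishes unless $x$ is within $t+3$ of the boundary of a square. This proves (a).

(b) Near $0$, $G$ equals $-\frac1{2\pi}\ln|x|$ plus a $C^1$ function, and it is smooth elsewhere. So $H=\sigma*\sigma*G_\varepsilon$, the kernel of the quadratic form $\mu\mapsto D(\sigma*\mu)$, satisfies
$$|H(x)|\le C\ln\frac{2L}{1+|x|},\qquad|\nabla H(x)|\le\frac C{1+|x|}, \tag{15}$$
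where $|x|$ is the distance to $0$ in $\mathbb T$.

*Reduction to one square.* Write
$$2\pi\Lambda^\varepsilon-m=\sum_j\theta_j\,(2\pi\Lambda_j-m)+2\pi\sum_j\sum_{a\in\Lambda_j}\big(1_{\{a\text{ kept}\}}-\theta_j(a)\big)\delta_a .$$
The terms of the first sum are independent and centred. The terms of the second are independent and centred given the samples. So all cross terms vanish in expectation. With $S=S_1$ and $\theta=\theta_1$,
$$\mathbb E\,D\big(\sigma*(2\pi\Lambda^\varepsilon-m)\big)=M^2\,\mathbb E\,D\big(\sigma*[\theta(2\pi\Lambda-m)]\big)+2\pi mM^2H(0)\int\theta(1-\theta).$$
The last term is $O(L\ln L)$. For the first, we use
$$\theta\,(2\pi\Lambda-m)=-\operatorname{div}(\theta X)+X\cdot\nabla\theta. \tag{16}$$

*The bulk term.* The field $Z=\sigma*(\theta X)$ equals $1_S\,(\sigma*X)$ except within distance $t+1$ of $\partial S$, where $\mathbb E|Z|^2\le C$. By (7),
$$\mathbb E\,D(\operatorname{div}Z)\le R^2\,\mathbb E|V(0)|^2+O(L). \tag{17}$$

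*The boundary term.* With $\nu$ the inner normal of $S$ and $dy$ arc length,
$$X\cdot\nabla\theta=\int_{\partial S}\mu^y\,dy,\qquad \mu^y(x)=\sigma^t(x-y)\,X(x)\cdot\nu(y).$$
Each $\mu^y$ is supported in $B_{t+1}(y)$ and has $\mathbb E\|\mu^y\|_1^2=O(1)$. Its total charge $\nu(y)\cdot(\sigma^t*X)(y)$ has second moment at most $\tau_t^2$. Replacing $H(x-x')$ by $H(y-y')$ and using (15), we get
$$\mathbb E\iint H(x-x')\,\mu^y(x)\,\mu^{y'}(x')\,dx\,dx'\le C\tau_t^2\ln\frac{2L}{|y-y'|}+\frac{O(1)}{1+|y-y'|}.$$
Integration over $y,y'\in\partial S$ gives
$$\mathbb E\,D\big(\sigma*(X\cdot\nabla\theta)\big)\le C_M^2\tau_t^2R^2+O(L\ln L). \tag{18}$$
Now (b) follows from (16)–(18) and the triangle inequality for $(\mathbb E\,D)^{1/2}$. ∎

### 5.2 Choosing a realization

Let $\upsilon$ be the uniform probability density on $B_\rho$, and let $h_\varepsilon=\upsilon*\upsilon*g_\varepsilon$. Consider the nonnegative random variable
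$$Y=\frac1{L^2}\Big[\frac12D\big(\sigma*(2\pi\Lambda^\varepsilon-m)\big)+\pi\sum_{a\ne b\in\Lambda^\varepsilon}h_\varepsilon(a-b)\Big].$$
Fix an integer $J\ge3$ and take $M=J^2$. We check three properties.

*Energy.* We have $h_\varepsilon\to g$ pointwise away from $0$. Since $-\ln|\cdot|$ is superharmonic, $h_\varepsilon\le g+C1_{B_2}$. Dominated convergence gives $\Pi(h_\varepsilon)\to\Pi(g)$. By Lemma 4, we can fix $t$ so large that $\mathbb EY\le\mathcal E(P)+1/J$ for all small $\varepsilon$.

*Separation.* On $B_{3\rho}$ we have $g\ge c\lambda=cL^2/\ell^2$. By Lemma 4(a), the expected number of pairs in $\Lambda^\varepsilon$ at distance less than $3\rho$ is at most
$$C\,\Pi(g1_{B_{3\rho}})+O(L\rho^2)\longrightarrow0 .$$

*Local statistics.* Away from the boundaries of the squares, $\Lambda^\varepsilon$ coincides in $S_j$ with $\Lambda_j$. So for each Laplace functional $\Phi$,
$$\frac1{L^2}\int_{\mathbb T}\Phi(\Lambda^\varepsilon-x)\,dx=\frac1{M^2}\sum_j\frac1{R^2}\int_{S_j}\Phi(\Lambda_j-x)\,dx+O(1/L),$$
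where $\Lambda-x$ denotes the translated configuration. The main term is an average of $M^2$ independent variables in $[0,1]$ with mean $\mathbb E\Phi(\Lambda)$. By Chebyshev's inequality, it deviates from this mean by more than $1/J$ with probability at most $1/J^2$.

Thus, for small $\varepsilon$, the following event has probability at least $1-2/J$: the points are $3\rho$-separated, and the spatial averages of $\Phi_1,\dots,\Phi_J$ are within $2/J$ of their means under $P$. Since $Y\ge0$, some outcome in this event has
$$Y\le\frac{\mathcal E(P)+1/J}{1-2/J}.$$
Choose such an outcome, letting $J=J(\varepsilon)\to\infty$ slowly enough.

Define $u^\varepsilon$ by taking $\Omega$ to be the union of the disjoint discs $B_\rho(a)$, $a\in\Lambda^\varepsilon$. Then $q=\upsilon*(2\pi\Lambda^\varepsilon-m)$, and the pair terms in Lemma 2 are $h_\varepsilon(a-b)$. By (7) there are $O(L^2)$ discs, so $\sum_i\xi_i=o(L^2)$ by Lemma 3. Lemma 2, (7) and (6) give
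$$\limsup3^{-4/3}F^\varepsilon[u^\varepsilon]\le w_0+\frac m8+\limsup Y\le3^{-4/3}F^0[P].$$

Section 4 now applies to $u^\varepsilon$, with the centres of the discs as the points $z_i$. The laws $\tilde P^\varepsilon$ are relatively compact, and $-\Delta\varphi=2\pi\Lambda-m$ under every limit point. Under such a limit point, every $\Phi_j(\Lambda)$ has the same mean as under $P$. By (C), $\Lambda$ has the same law as under $P$. Hence $Q^\varepsilon\to Q$.

### 5.3 Infinite energy

If $\mathcal E(P)=\infty$, then $F^0[P]=\infty$ by (6), and only $Q^\varepsilon\to Q$ is required. By a diagonal argument, it suffices to approximate $Q$ by images of finite-energy elements of $\mathcal P$.

Let $R\to\infty$ with $N_R=m|K_R|/2\pi\in\mathbb N$. Delete points of $\Lambda\cap K_R$ at random, or add independent uniform points, until there are exactly $N_R$. Repeat this configuration periodically, take its periodic potential, and translate by a uniform point of $K_R$. This defines $P_R\in\mathcal P$.

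By (B), the number of points changed is almost surely $o(R^2)$. So the means of Laplace functionals under $P_R$ converge to those under $P$. The map $\Lambda\mapsto2\pi\Lambda-m$ is continuous from $\mathcal N$ to $W^{-1,p}_{\rm loc}$, by the compact Morrey embedding. By (C), the images $Q_R$ converge to $Q$.

Each of these periodic configurations has finite $e$-mass per period. Condition $P_R$ on the invariant event that this mass is at most a large constant, chosen so that the event has probability at least $1-1/R$. Then $\mathcal E(P_R)<\infty$, and still $Q_R\to Q$. This completes the proof of the theorem. ∎

## 6. The mode of convergence in (ii)

It is remarked in [4] that the two halves of the theorem use different notions of convergence. The proof above shows that the mean field $\bar V$ accounts for the difference. We use that the points determine a stationary field up to its mean; compare [17].

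**Proposition.** *Let $P\in\mathcal P$ with $F^0[P]<\infty$. If $\bar V=0$ almost surely, the sequence of Section 5.2 satisfies $P^\varepsilon\to P$. If $\mathbb E\bar V\ne0$, no sequence with bounded $F^\varepsilon$ satisfies $P^\varepsilon\to P$.*

*Proof.* Consider any finite-energy law in $\mathcal P$. By Newton's theorem, $\nabla\varphi-\sigma^t*\nabla\varphi$ is a function of $\Lambda$ alone. By (B), it converges in probability in $L^p_{\rm loc}$ to $X=\nabla\varphi-\bar V$. So the law of $X$ depends only on the law of $\Lambda$. The same is then true of $\mathcal E-\frac12\mathbb E|\bar V|^2$.

Suppose $\bar V=0$ under $P$, and let $P'$ be a limit point of the $P^\varepsilon$ from Section 5.2. Then $\Lambda$ has the same law under $P$ and $P'$, and $\mathcal E(P')\le\mathcal E(P)$ by (i). This forces $\bar V=0$ under $P'$, and hence $P'=P$.

For the second assertion, $V(0)$ has mean zero under $P^\varepsilon$ by periodicity, and bounded second moment by (12). So it has mean zero under every limit point. ∎

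## References

1. L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, Connected components of sets of finite perimeter and applications to image processing, *J. Eur. Math. Soc.* 3 (2001), 39–92.
2. A. Borodin, S. Serfaty, Renormalized energy concentration in random matrices, *Comm. Math. Phys.* 320 (2013), 199–244.
3. R. L. Frank, M. Lewin, R. Seiringer, Liquid drop model for nuclear matter in the low density limit, arXiv:2507.14012.
4. D. Goldman, C. B. Muratov, S. Serfaty, The Γ-limit of the two-dimensional Ohta–Kawasaki energy. II. Droplet arrangement at the sharp interface level via the renormalized energy, arXiv:1210.5098; *Arch. Ration. Mech. Anal.* 212 (2014).
5. R. L. Jerrard, Lower bounds for generalized Ginzburg–Landau functionals, *SIAM J. Math. Anal.* 30 (1999), 721–746.
6. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002, Chapters 10, 12 and 16.
7. T. Leblé, Logarithmic, Coulomb and Riesz energy of point processes, arXiv:1509.05253.
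8. C. B. Muratov, Droplet phases in non-local Ginzburg–Landau models with Coulomb repulsion in two dimensions, *Comm. Math. Phys.* 299 (2010), 45–87.
9. L. Onsager, Electrostatic interaction of molecules, *J. Phys. Chem.* 43 (1939), 189–196.
10. OpenAI, Triangular minimality for planar Coulomb renormalized energy, preprint, 2026, github.com/openai/math.
11. M. Petrache, S. Serfaty, Next order asymptotics and renormalized energy for Riesz interactions, *J. Inst. Math. Jussieu* 16 (2017), 501–569.
12. N. Rougerie, S. Serfaty, Higher-dimensional Coulomb gases and renormalized energy functionals, *Comm. Pure Appl. Math.* 69 (2016), 519–605.
13. E. Sandier, Lower bounds for the energy of unit vector fields and applications, *J. Funct. Anal.* 152 (1998), 379–403.
14. E. Sandier, S. Serfaty, Improved lower bounds for Ginzburg–Landau energies via mass displacement, *Anal. PDE* 4 (2011), 757–795.
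15. E. Sandier, S. Serfaty, From the Ginzburg–Landau model to vortex lattice problems, *Comm. Math. Phys.* 313 (2012), 635–743.
16. S. Serfaty, *Lectures on Coulomb and Riesz Gases*, arXiv:2407.21194.
17. M. Sodin, A. Wennman, O. Yakir, The random Weierstrass zeta function I. Existence, uniqueness, fluctuations, *J. Stat. Phys.* 190 (2023).
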